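\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cube sections of maximal perimeter\\ in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest surface area (perimeter) of a $d$-dimensional central section of the $n$-dimensional unit cube when $n\le 2d$, when $d$ divides $n$, and when $n/d$ exceeds an absolute constant. The maximizers are exactly the products of diagonals of $d$ coordinate blocks whose sizes differ by at most one. The case $d=n-1$ is a theorem of K\"onig and Koldobsky. As an application, we give counterexamples to a Busemann--Petty problem for the surface area of lower dimensional sections.
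\end{abstract}

\section{Introduction, perimeter formula and results}

Let $B_\infty^n=[-\frac12,\frac12]^n$. Ball \cite{B1} proved that no hyperplane section of this cube has volume greater than $\sqrt2$. In \cite{B2} he found the maximal volume of a $d$-dimensional section for $n\le 2d$ and for $d\mid n$. Ivanov and Tsiutsiurupa \cite{IT} settled the case $d=2$, and a recent preprint of Vu \cite{V} treats all pairs $(n,d)$.

Less is known about the surface area of a section, which we call its \emph{perimeter}. Answering a question of Pe{\l}czy\'nski, K\"onig and Koldobsky \cite{KK} showed that central hyperplane sections have perimeter at most $2((n-2)\sqrt2+1)$. The minimal perimeter of a $d$-dimensional central section is $2d$, by Karasev \cite{Ka} for $d\le3$ and by Zwierzy\'nski \cite{Z} in general. The estimates of Alonso-Guti\'errez and Brazitikos \cite{AB} for the mean width and the Wills functional give Corollary \ref{cor} below for $d=2$, and for other $d$ up to a factor $e$. We know of no sharp upper bound for $3\le d\le n-2$. Here we prove the sharp bound in both of Ball's ranges, and also whenever $n/d$ is large.

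Let $2\le d\le n$ and write $n=qd+r$ with $0\le r<d$. For a $d$-dimensional linear subspace $E\subset\RR^n$ put
$$K=B_\infty^n\cap E,\qquad A(E)=\vol_d(K),\qquad P(E)=\vol_{d-1}(\partial B_\infty^n\cap E).$$
We call $E$ a \emph{block subspace} if it is spanned by $d$ vectors with entries $0,\pm1$ whose supports partition $\{1,\dots,n\}$. Then $K$ is a box whose sides are the square roots of the block sizes. If these sizes differ by at most one, $E$ is \emph{balanced}. In that case the volume and the perimeter are
$$A_{n,d}=q^{\frac{d-r}2}(q+1)^{\frac r2},\qquad P_{n,d}=2A_{n,d}T_{n,d},\quad\text{where }T_{n,d}=\frac{d-r}{\sqrt q}+\frac r{\sqrt{q+1}}.$$

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $2\le d\le n$ and assume that
$$n\le 2d,\qquad\text{or}\qquad d\mid n,\qquad\text{or}\qquad n\ge q_0d.$$
Then $P(E)\le P_{n,d}$ for every $d$-dimensional subspace $E\subset\RR^n$, with equality if and only if $E$ is a balanced block subspace.
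\end{theorem}

Thus in codimension $k\le n/2$ the maximal perimeter is
$$2^{k/2}\big(2(n-2k)+k\sqrt2\,\big).$$
For $k=1$ this is the real case of \cite[Theorem 1]{KK}, which our proof does not use.

\begin{corollary}\label{cor}
For all $2\le d\le n$ and all $E$ we have $P(E)\le 2d\,(n/d)^{(d-1)/2}$.
\end{corollary}

We do not compute $q_0$. The exact maximum remains open if $2d<n<q_0d$ and $d\nmid n$. We consider real scalars only.

Let $v_j$ and $w_j$ be the orthogonal projections of the unit vector $e_j$ onto $E$ and $E^\perp$. Then $\sum_jv_j\otimes v_j=\Id_E$, and $K$ is the intersection of the slabs $|\langle x,v_j\rangle|\le\frac12$ in $E$. We write $|F|$ for the volume of a face $F$ in its own dimension. For each pair $\pm F$ of facets of $K$, choose one index $j$ whose slab is bounded by these facets, and put $\mu_j=|F|/(|v_j|A(E))$. For all other indices put $\mu_j=0$. The following is the form which Propositions 2--4 of \cite{KK} take in any codimension.

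\begin{prop}\label{formula}
We have $0\le\mu_j\le1$, $\sum_j\mu_j=d$ and $P(E)=2A(E)\sum_j\mu_j|v_j|$.
\end{prop}

The two factors in this formula need not be maximal for the same $E$, so a bound for the volume alone does not suffice. We rely on three results of \cite{V}, namely Theorem 1.1, Lemma 3.1 and Theorem 3.2 there.

\begin{theorem}[Vu]\label{vu}
(a) $A(E)\le A_{n,d}$ for all $1\le d\le n$, with equality only for balanced block subspaces.

(b) If $\sum_iy_i\otimes y_i=\Id$ and $z_i\in\RR$, then, with $\phi(t)=t-1+e^{-t}$,
$$\log\det\Big(\sum_ie^{z_i}y_i\otimes y_i\Big)\ge\sum_i|y_i|^2z_i+\sum_{i<j}\langle y_i,y_j\rangle^2\phi(|z_i-z_j|).$$

(c) Let $\sum_i\kappa_iu_i\otimes u_i=\Id$ with $\kappa_i>0$ and unit vectors $u_i$ making angles $\theta_{ij}$. If $L$ is the intersection of the slabs $|\langle x,u_i\rangle|\le l_i/2$, then
\begin{equation}\label{delta}
\delta:=\sum_i\kappa_i\log l_i-\log\vol(L)\ge\frac1{20}\sum_{i,j}\kappa_i\kappa_j\cos^2\theta_{ij}\sin^2\theta_{ij}.
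\end{equation}
\end{theorem}

For $n<2d$ we follow the plan of \cite{KK}: we maximize over the admissible $\mu_j$ and compensate by a gain in the volume. The gain comes from the following strengthening of Ball's bound $A(E)\le2^{k/2}$.

\begin{prop}\label{deficit}
Let $k=n-d$, $x_j=2|w_j|^2$ and $\Delta=\log(2^{k/2}/A(E))$. Then
$$\Delta\ge\frac1{10}\sum_{j=1}^nx_j^2(1-x_j)_+\qquad\text{and}\qquad e^{2\Delta}\ge\max_jx_j.$$
\end{prop}

This needs more precise information on Ball's function
$$f(p)=\sqrt{\frac p2}\,\frac2\pi\int_0^\infty\Big|\frac{\sin t}t\Big|^p\,dt,\qquad f(2)=1,$$
for moderate $p$ than is given in \cite{KK}. We prove it in the Appendix.

\begin{prop}\label{ballf}
If $0<x\le1$ and $x\le y\le x+\frac15(1-x)$, then
$$-\log f(2/y)\ge\tfrac15x(1-x).$$
\end{prop}

For large $q$ we study a subspace of maximal perimeter, which exists by compactness. We will see that every $v_j$ then defines a facet, so that parallel $v_j$ agree up to sign. Number the vectors so that $v_1,\dots,v_N$ represent the distinct pairs $\pm v_j$ and are the ones chosen in the definition of $\mu_j$. Let $m_1,\dots,m_N$ be their multiplicities, and put
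$$u_i=v_i/|v_i|,\qquad l_i=1/|v_i|,\qquad\kappa_i=m_i|v_i|^2\qquad(i\le N).$$
Then $\sum_i\kappa_iu_i\otimes u_i=\Id_E$, so $\kappa_i\le1$ and $\sum_i\kappa_i=d$. Define $\delta$ by \eqref{delta} with $L=K$. The letters $c,C$ denote positive absolute constants which may change from line to line. The constants in $O(\cdot)$ are absolute as well.

\begin{prop}\label{maximizer}
Let $E$ have maximal perimeter and let $q$ exceed a suitable absolute constant. If $d\ge3$, then
$$l_i^2=q(1+O(q^{-1})),\quad\mu_i=\kappa_i(1+O(q^{-1})),\quad\delta\ge c\sum_i\kappa_i\min(q^{-3/2},1-\kappa_i).$$
If $d=2$, then $l_i^2=q(1+O(q^{-1/2}))$, $\mu_i\le C\kappa_i$ and $\delta\ge c\sum_i\kappa_i(1-\kappa_i)$.
\end{prop}

For the volume, the method of moving or replacing one of the $v_j$ is that of \cite{IT}. The idea of paying for the integrality of the block sizes with $\delta$ is due to \cite{V}, as is the use of lower dimensional sections to separate the normals. The first variation of the perimeter involves the $(d-2)$-dimensional faces, the \emph{ridges}. Our main additional step is to turn it into information on the facets.

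\section{Constrained optimization for $n<2d$}

\begin{proof}[\bf Proof of Proposition \ref{formula}]
The facets $\pm F$ with index $j$ are at distance $1/(2|v_j|)$ from the origin. Decomposing $K$ into pyramids gives $\sum\mu_j=d$. By Brunn's theorem, every parallel section between $F$ and $-F$ has volume at least $|F|$. Hence $\mu_j\le1$. The formula for $P(E)$ is the definition of the $\mu_j$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{deficit}]
We use induction on $k$, the case $k=0$ being trivial. Put
$$g(x)=\tfrac1{10}x^2(1-x)_+,\qquad a(x)=\tfrac25x(1-x)_+(2-x),\qquad p_{ij}=\langle w_i,w_j\rangle^2.$$
Since $\sum w_i\otimes w_i=\Id_{E^\perp}$, we have $\sum_{i\ne j}p_{ij}=\frac14x_j(2-x_j)$. Moreover,
\begin{equation}\label{slope}
g(x)-g(t)\le\tfrac14a(x)(x-t)\qquad(0\le t\le x\le2).
\end{equation}
This is clear for $x\ge1$. For $x<1$ it amounts to $t(1-x-t)\le x(1-x)^2$. The left side is at most $\frac14(1-x)^2$ if $x\ge\frac14$, and at most $x(1-2x)$ if $x\le\frac14$.

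Let $x_i>1$. Deleting the $i$-th coordinate maps $E$, with Jacobian $|w_i|$, onto a subspace $E'\subset\RR^{n-1}$ of codimension $k-1$, and it maps $K$ into $B_\infty^{n-1}\cap E'$. The orthogonal complement of $E'$ is $E^\perp\cap w_i^\perp$. So the quantities belonging to $E'$ satisfy
\begin{equation}\label{delete}
\Delta\ge\Delta'+\tfrac12\log x_i,\qquad x_j'=x_j-4p_{ij}/x_i.
\end{equation}
As $\Delta'\ge0$, we get $e^{2\Delta}\ge x_i$. It remains to prove $\Delta\ge\sum g(x_j)$.

i) Suppose that $\sum_ja(x_j)p_{ij}\le\frac12(x_i-1)$ for some $i$ with $x_i>1$. By \eqref{slope},
$$\sum_jg(x_j)-\sum_{j\ne i}g(x_j')\le\frac{x_i-1}{2x_i}\le\frac12\log x_i,$$
and the claim follows from \eqref{delete} and the induction hypothesis.

ii) Otherwise let $I=\{i:x_i>1\}$ and $J=\{j:0<x_j\le1\}$; indices with $x_j=0$ may be ignored. We can choose $\alpha_{ij}\in[0,a(x_j)]$ such that $\sum_{j\in J}\alpha_{ij}p_{ij}=\frac12(x_i-1)$ for all $i\in I$. Define
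$$\tau_i=\tfrac12\quad(i\in I),\qquad\tau_j=\tfrac12x_j+\eta_j,\quad\eta_j=\sum_{i\in I}\alpha_{ij}p_{ij}\quad(j\in J).$$
These exponents sum to $k$, and
\begin{equation}\label{eta}
2\eta_j\le\tfrac15x_j^2(2-x_j)^2(1-x_j)\le\tfrac15(1-x_j).
\end{equation}
As in \cite{B2}, Fourier inversion gives
$$A(E)\le\int_{E^\perp}\prod_j\Big|\frac{\sin\pi\langle s,w_j\rangle}{\pi\langle s,w_j\rangle}\Big|\,ds.$$
By the Brascamp--Lieb theorem \cite{BL}, the best constant $B$ in the inequality $\int\prod h_j(\langle s,w_j\rangle)^{\tau_j}ds\le B\prod(\int h_j)^{\tau_j}$ for $h_j\ge0$ can be computed on centered Gaussians. That is, $B^2=e^\Lambda\prod\tau_j^{-\tau_j}$ with
$$\Lambda=\sup_z\Big(\sum_j\tau_jz_j-\log\det\sum_je^{z_j}w_j\otimes w_j\Big).$$
For $h_j(t)=|\sin(\pi t)/(\pi t)|^{1/\tau_j}$ we have $\int h_j=\sqrt{2\tau_j}\,f(1/\tau_j)$. With \eqref{eta} and Proposition \ref{ballf} this yields
\begin{equation}\label{fourier}
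\Delta\ge-\sum_{j\in J}\tau_j\log f(1/\tau_j)-\frac\Lambda2\ge\sum_{j\in J}\Big(\frac{x_j}2+\eta_j\Big)\frac{x_j(1-x_j)}5-\frac\Lambda2.
\end{equation}
To bound $\Lambda$, note that $\sum_j(\tau_j-|w_j|^2)z_j=\sum_{I\times J}\alpha_{ij}p_{ij}(z_j-z_i)$, and that
$$\sup_{t\ge0}(\alpha t-\phi(t))=\alpha+(1-\alpha)\log(1-\alpha)\le\frac{\alpha^2}{2-\alpha}\qquad(0\le\alpha<1)$$
because $-\log(1-\alpha)\ge2\alpha/(2-\alpha)$. By Theorem \ref{vu}(b) and $\alpha_{ij}\le a(x_j)<x_j$,
$$\Lambda\le\sum_{I\times J}\frac{p_{ij}\alpha_{ij}^2}{2-\alpha_{ij}}\le\sum_{j\in J}\eta_j\frac{a(x_j)}{2-x_j}=\frac25\sum_{j\in J}\eta_jx_j(1-x_j).$$
Inserting this into \eqref{fourier} gives $\Delta\ge\sum g(x_j)$.
\end{proof}

The gain in Proposition \ref{deficit} is quadratic in small $x_j$, while the loss we have to compensate is linear. The next lemma bridges this.

\begin{lemma}\label{count}
Let $0\le x_1\le\dots\le x_n\le1$ and $\sum(1-x_j)=m+Z$, where $m$ is an integer, $1\le m<n$, and $Z\ge0$. Then
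$$\sum_jx_j(1-x_j)\le2m\sum_jx_j^2(1-x_j)+\frac Z2.$$
\end{lemma}

\begin{proof}[\bf Proof]
Put $\varphi(x)=x(1-x)(1-2mx)$. We have to show $\sum\varphi(x_j)\le Z/2$.

i) Let $m=1$. We may assume $0\le x_1<\frac12$, since otherwise all $\varphi(x_j)\le0$. The function $\psi(x)=\varphi(x)+\frac x2=\frac14-2(\frac12-x)^3$ vanishes at $0$, increases, and is concave on $[0,\frac12]$. As $\sum_{j\ge2}(1-x_j)=x_1+Z\ge x_1$, it follows that $\psi(x_1)\le\sum_{j\ge2}\psi(1-x_j)$. Since $\varphi(1-x)=-\varphi(x)$, this is the claim.

ii) Let $m\ge2$ and $t=x_{m+1}$. We always have $\varphi(x)\le\frac{1-x}{8m}$. If $t\le\frac25$, then for $j\le m+1$
$$\varphi(x_j)+\tfrac12x_j\le\tfrac32x_j-(1+\tfrac65m)x_j^2\le\frac9{16(1+\frac65m)}\le\frac1{2(m+1)}.$$
We add these inequalities and the bounds $\varphi(x_j)\le\frac12(1-x_j)$ for $j>m+1$. If $\frac25<t\le\frac23$, then $\varphi(t)\le-\frac2{15}$, the first $m$ terms contribute at most $\frac18$, and the remaining terms are nonpositive. If $t>\frac23$, then $\varphi(x_j)\le x_j$ for $j\le m$ and $\varphi(x_j)\le x_j-1$ for $j>m$, so the sum is at most $-Z$.
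\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $d<n<2d$]
Let $k=n-d\ge1$ and $m=d-k\ge1$, so that $A_{n,d}=2^{k/2}$ and $T_{n,d}=m+k/\sqrt2$. Order the numbers $x_j=2|w_j|^2$ increasingly. Their sum is $2k$. By Proposition \ref{formula},
$$P(E)\le2A(E)\,T,\qquad T=\sum_{j\le d}\sqrt{1-x_j/2}.$$
Put $s=e^\Delta-1\ge0$. If $s=0$, then $E$ is balanced by Theorem \ref{vu}(a). So it suffices to show that $T<(1+s)T_{n,d}$ if $s>0$. Recall that $x_j\le(1+s)^2$ for all $j$.

i) Let $s>0.1$. By Cauchy--Schwarz, $T^2\le d\,(m+\frac12\sum_{j>d}x_j)$. Hence
$$(1+s)^{-2}T^2\le(m+k)(0.83m+k/2)<T_{n,d}^2.$$

ii) Let $0<s\le0.1$. Put $\gamma=1-1/\sqrt2$ and $h(x)=\sqrt{1-x/2}-1+\gamma x$. Then
$$T-T_{n,d}=\sum_{j\le d}h(x_j)+\gamma\sum_{j>d}(x_j-1).$$
The binomial series gives $h(x)=\sum_{i\ge2}b_i(x-x^i)$ with $b_i>0$. So $h\le0$ on $[1,2]$, and $h(x)/(x(1-x))$ is convex on $[0,1]$, with end values $\gamma-\frac14<0.043$ and $\frac{\sqrt2}4-\gamma<0.061$. Therefore
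$$h(x)\le x(1-x)_+(0.043+0.018x).$$
Apply Lemma \ref{count} to the numbers $\min(x_j,1)$. At most $2k-1$ of the $x_j$ exceed $1$, so $Z=\sum(x_j-1)_+\le(2k-1)s(2+s)$. By Proposition \ref{deficit}, $\sum x_j^2(1-x_j)_+\le10s$. Thus
\begin{align*}
T-T_{n,d}&\le10s\,(0.086m+0.018)+(0.336k-0.0215)\,s(2+s)\\
&\le s\,(0.86m+0.135+0.7056k)<s\,T_{n,d}.\qedhere
\end{align*}
\end{proof}

\section{Varying a maximal section}

Let $E$ have maximal perimeter $P=P(E)$, so that $P\ge P_{n,d}$. Let $u$ be the outer unit normal of a random facet of $K$, where $F$ has probability $|F|/P$. Write $\bar z$ for the projection of $z\in E$ onto $u^\perp$, and put
$$G=\Id_E-\EE\,u\otimes u,\qquad\|z\|^2=\langle Gz,z\rangle=\EE|\bar z|^2.$$
Let $0<g_-\le g_+\le1$ be the extreme eigenvalues of $G$, and let $\sigma=\max|v_j|^2\le1$.

Let $v_1',\dots,v_n'$ span $E$, let $K'$ be the intersection of their slabs, and put $M=\sum v_j'\otimes v_j'$. The map $x\mapsto(\langle x,v_j'\rangle)_j$ takes $K'$ onto a central section of the cube. It multiplies the volume of a facet with normal $u$ by $(\det M_u)^{1/2}$, where $M_u$ is the compression of $M$ to $E\cap u^\perp$. If all $v_j'$ lie in $D=\mathrm{conv}\{\pm v_j\}$, then $K'\supset K$. Maximality and the monotonicity of the surface area then give
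\begin{equation}\label{compete}
\EE\,(\det M_u)^{1/2}\le1.
\end{equation}
By continuity, this also holds for $v_j'\in D$ which do not span $E$.

It follows that every $v_j$ is a vertex of $D$, and so defines a facet of $K$. Indeed, otherwise the other vectors span $E$. Keep them fixed and let $v_j'$ range over $D$. Then $\det M_u$ is a positive constant plus a positive definite quadratic form in $\bar v_j'$. So the left side of \eqref{compete} is strictly convex in $v_j'$, and it cannot be maximal at $v_j$.

Let $F_i$ be the facet on which $\langle x,v_i\rangle=\frac12$. For a ridge $R\subset F_i$, let $b_R$ be its centroid and $\theta_R\in(0,\pi)$ the angle between the outer normals of its two facets. Put $\pi_R=|R|\tan(\theta_R/2)$, where $|R|=1$ if $d=2$.

\begin{lemma}\label{first}
Summing over the ridges $R\subset F_i$, we have
$$\sum_R\pi_R=m_i|v_i|\,\|v_i\|^2P,\qquad\frac{\sum_R\pi_Rb_R}{\sum_R\pi_R}=p_i:=\frac{Gv_i}{2\|v_i\|^2}.$$
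In particular, $p_i\in F_i$.
\end{lemma}

\begin{proof}[\bf Proof]
Replace all $m_i$ copies of $\pm v_i$ by $\pm(v_i-tz)$, where $z\in E$. At $t=0$ the hyperplane of $F_i$ moves outwards with speed $h(x)=\langle x,z\rangle/|v_i|$. A ridge $R\subset F_i$ lies in exactly two facets. It moves outwards with speed $h/\sin\theta_R$ in the neighbouring facet, and with speed $-h\cot\theta_R$ in $F_i$. Faces of lower dimension contribute $o(t)$ to the volumes of the facets. The same happens at $-F_i$. Also $(\det M_u)^{1/2}=1-tm_i\langle\bar v_i,\bar z\rangle+O(t^2)$. The derivative of the perimeter must vanish, so
$$\frac2{|v_i|}\sum_R\pi_R\langle b_R,z\rangle=m_iP\langle Gv_i,z\rangle.$$
The choice $z=v_i$ gives the first identity, and then the second follows.
\end{proof}

\begin{lemma}\label{replace}
Let $v,w\in\{\pm v_j\}$, $\omega=|v||w|-\langle v,w\rangle$ and $\lambda_\pm=g_\pm\pm35\sigma$. Then
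$$\big|\|v\|^2-\|w\|^2\big|\le35\sigma\omega,\qquad\lambda_-\omega\le\|v\|^2-\langle Gv,w\rangle\le\lambda_+\omega.$$
\end{lemma}

\begin{proof}[\bf Proof]
We have $2(\|v\|\|w\|-\langle Gv,w\rangle)=\min_{t>0}\|tv-w/t\|^2$, and likewise for the norm $|\cdot|$. Hence
\begin{equation}\label{norms}
g_-\omega\le\|v\|\|w\|-\langle Gv,w\rangle\le g_+\omega.
\end{equation}
So the second assertion follows from the first. To prove the first, assume $s=\|w\|/\|v\|\le1$ and replace one copy of $\pm w$ by $v$. Let $W=|\bar v\wedge\bar w|^2\le\min(1,2\sigma\omega)$. Then $\det M_u=1+Y+Y'\le2$, where
$$Y=|s\bar v|^2-|\bar w|^2-s^2W\ge-1,\qquad Y'=(1-s^2)(|\bar v|^2-W)\ge0.$$
Thus $(\det M_u)^{1/2}\ge1+\frac12Y-\frac12Y^2+\frac13Y'$. We have $\EE Y\ge-2\sigma\omega$, and $\|sv-w\|^2\le2\omega$ by \eqref{norms}. Hence
$$\EE Y^2\le8\sigma\|sv-w\|^2+2\EE W\le20\sigma\omega.$$
Now \eqref{compete} gives $\|v\|^2-\|w\|^2-2\sigma\omega\le\EE Y'\le33\sigma\omega$.
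\end{proof}

\begin{lemma}\label{facet}
There are $\lambda_i\in[\lambda_-,\lambda_+]$ such that
\begin{equation}\label{area}
\frac{2|F_i|}P=\frac{\lambda_i\kappa_i}{d-1}\qquad(i\le N).
\end{equation}
If $\lambda_->0$, then every affine function $h$ which is nonnegative on $F_i$ has mean at most $(\lambda_+/\lambda_-)h(p_i)$ on $F_i$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $w$ define the second facet through the ridge $R\subset F_i$. By Lemma \ref{replace}, the distance from $p_i$ to the affine hull of $R$ is
$$\frac{\frac12-\langle p_i,w\rangle}{|w|\sin\theta_R}=\frac{\|v_i\|^2-\langle Gv_i,w\rangle}{2\|v_i\|^2|w|\sin\theta_R}=\frac{\lambda_R|v_i|}{2\|v_i\|^2}\tan\frac{\theta_R}2$$
for some $\lambda_R\in[\lambda_-,\lambda_+]$. Decompose $F_i$ into pyramids with apex $p_i$. Their volumes are $\lambda_R\pi_R|v_i|/(2(d-1)\|v_i\|^2)$, and their centroids are $\frac1dp_i+\frac{d-1}db_R$. Both claims now follow from Lemma \ref{first}.
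\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{maximizer}]
(a) \emph{Widths and facets for $d\ge3$.} By \eqref{area},
$$(d-1)(\Id_E-G)=\sum_i\lambda_i\kappa_iu_i\otimes u_i,$$
and the eigenvalues of the right side lie in $[\lambda_-,\lambda_+]$. Therefore
\begin{equation}\label{contract}
(d-1)(1-g_-)\le36,\qquad(d-2)(g_+-g_-)\le70\sigma.
\end{equation}
We claim that $\sigma\le C/q$. If $d\ge73$, then $g_-\ge\frac12$. Replace a shortest $v_j$, whose squared length is at most $d/n\le1/q$, by a longest one, $v$. Then $\det M_u\ge(1-\frac1q)(1+|\bar v|^2)$, and \eqref{compete} gives $\sigma\le2\|v\|^2\le C/q$.

If $d\le72$, let $z$ be the unit vector in the direction of $v$, let $l=\sigma^{-1/2}\le\sqrt n$, and let $L$ be the projection of $K$ onto $E\cap z^\perp$. The $j$-th coordinate of a point of $L$ is at most $\frac12(1+l|z_j|)$ in modulus, and $\sum(1+l|z_j|)^2\le(\sqrt n+l)^2$. Apply \eqref{delta} to the projections of the $e_j$ onto $E\cap z^\perp$. With the arithmetic-geometric mean inequality we get
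$$\vol_{d-1}(L)\le\Big(\frac{(\sqrt n+l)^2}{d-1}\Big)^{(d-1)/2}.$$
Now $K$ lies in a right prism of height $l$ over $L$, and $L$ lies in a ball of radius $\sqrt n/2$. Since $d$ is bounded,
$$P\le\big(2\sqrt e+Cl/\sqrt n\big)(n/d)^{(d-1)/2}.$$
But $P\ge6q^{(d-1)/2}\ge4(n/d)^{(d-1)/2}$ for large $q$. So $l\ge c\sqrt n$, which proves the claim.

Since $\mathrm{tr}\,G=d-1$, \eqref{contract} shows that $g_\pm$ and $\lambda_\pm$ equal $\frac{d-1}d+O(q^{-1})$. The $n$ numbers $\|v_j\|^2$ have mean $(d-1)/n$, and by Lemma \ref{replace} they differ by $O(q^{-2})$. This gives the estimate for $l_i^2$. By \eqref{area}, $\mu_i$ is proportional to $l_i\lambda_i\kappa_i$. As $\sum\mu_i=\sum\kappa_i$, the estimate for $\mu_i$ follows.

(b) \emph{Widths and facets for $d=2$.} Here $K$ lies in the projection of the cube onto $E$, which has perimeter $2\sum_{j\le n}|v_j|$. As $P_{n,2}\ge2\sqrt{2n}\,(1-n^{-2})$,
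$$\sum_{j\le n}\big(|v_j|-\sqrt{2/n}\big)^2=4-2\sqrt{2/n}\sum_{j\le n}|v_j|\le\frac4{n^2}.$$
This gives the estimate for $l_i^2$, and $\sigma\le C/q$. All widths of $K$ are at least $c\sqrt q$, and $P\le C\sqrt q$. So $\|z\|\ge\EE|\bar z|\ge c|z|$. Hence $g_\pm$ and $\lambda_\pm$ lie in $[c,C]$ for large $q$, and $\mu_i\le C\kappa_i$ by \eqref{area}.

(c) \emph{Separation of the normals.} From now on $d\ge2$ is arbitrary. By \eqref{area},
\begin{equation}\label{bigfacet}
|F_i|\ge c\,\kappa_iA_{n,d}/\sqrt q.
\end{equation}
For $\nu<d$ we have $A_{n,d}\ge q^{\nu/2}A_{n-\nu q,d-\nu}$ and $A_{n,d-\nu}\le(1+\frac1q)^{\nu q/2}A_{n-\nu q,d-\nu}$, since all blocks have size at least $q$. By Theorem \ref{vu}(a) and Brunn's theorem, every $(d-\nu)$-dimensional affine section of the cube therefore has volume at most $(e/q)^{\nu/2}A_{n,d}$. This is also true for $\nu=d$.

Let $\theta_{ij}\in[0,\frac\pi2]$ be the angle between the lines $\RR u_i$ and $\RR u_j$. For $j\ne i$ choose $w=\pm v_j$ with $\langle v_i,w\rangle\ge0$, and put $h_j(x)=\frac12-\langle x,w\rangle$. By Lemmas \ref{replace} and \ref{facet}, the mean of $h_j$ on $F_i$ is at most $C\theta_{ij}^2$. So $0\le h_j\le3C\theta_{ij}^2$ on at least two thirds of $F_i$. Slice this part of $F_i$ by the level sets of $h_j$, whose gradient along $F_i$ has length $|v_j|\sin\theta_{ij}$. Comparison with \eqref{bigfacet} gives the first of the inequalities
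\begin{equation}\label{separate}
\kappa_i\le C\theta_{ij},\qquad\kappa_i\,|u_i\wedge u_j\wedge u_{j'}|\le C\theta_{ij}^2\theta_{ij'}^2\qquad(i,j,j'\text{ distinct}).
\end{equation}
The second is trivial if the three vectors are dependent. Otherwise we slice by $(h_j,h_{j'})$. Both bounds hold on at least one third of $F_i$, and the Jacobian is $|v_j||v_{j'}||u_i\wedge u_j\wedge u_{j'}|$.

(d) \emph{The lower bound for $\delta$.} Let $\rho=q^{-3/4}$ if $d\ge3$, and let $\rho$ be a small absolute constant if $d=2$. Fix $i$ and put $I=\{j\le N:\theta_{ij}\le\rho\}$. We claim that either $I=\{i\}$ or $\sum_{j\in I}\kappa_j\le\frac12$.

Suppose $|I|\ge2$, and choose signs so that $\langle u_i,u_j\rangle>0$ for $j\in I$. Let $a,b\in I$ maximize $\theta_{ab}\le2\rho$, and let $H$ be the plane spanned by $u_a,u_b$. Since $\kappa_j\ge c/q$, the second inequality of \eqref{separate} gives, for $d\ge3$,
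$$\dist(u_j,H)\le Cq\,\theta_{ab}^3\le Cq^{-5/4}\qquad(j\in I).$$
For $d=2$ this distance is zero. The first inequality gives $\theta_{jj'}\ge c(\kappa_j+\kappa_{j'})\ge c/q$ for $j\ne j'$. So, for large $q$, the nearest points to the $u_j$ on the unit circle of $H$ are still separated by $c(\kappa_j+\kappa_{j'})$. They lie in an arc of length $C\rho$. Adding consecutive gaps gives $\sum_{j\in I}\kappa_j\le C\rho\le\frac12$, as claimed.

Since $\sum_j\kappa_j\cos^2\theta_{ij}=1$, we obtain in both cases
$$\sum_j\kappa_j\cos^2\theta_{ij}\sin^2\theta_{ij}\ge c\min(\rho^2,1-\kappa_i).$$
Indeed, if $\kappa_i\le\frac12$, the indices outside $I$ contribute at least $\frac12\sin^2\rho$. If $\kappa_i>\frac12$, then $\theta_{ij}\ge c$ for all $j\ne i$ by \eqref{separate}, and the sum is at least $c(1-\kappa_i)$. Theorem \ref{vu}(c) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $n\ge q_0d$]
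Put $\chi(t)=\frac12\log t+1/(T_{n,d}\sqrt t)$. By Proposition \ref{formula}, the definition of $\delta$ and $\log x\le x-1$,
\begin{equation}\label{final}
\log\frac P{P_{n,d}}\le-\delta+\Big[\sum_i\kappa_i\chi(l_i^2)-\log A_{n,d}-1\Big]+\frac1{T_{n,d}}\sum_i\frac{\mu_i-\kappa_i}{l_i}.
\end{equation}
For large $q$ and $t\ge0.9q$ we have $T_{n,d}\sqrt t\ge\frac32$, and hence $-q^{-2}\le\chi''(t)\le0$. Let $\ell$ be the affine function which agrees with $\chi$ at $q$ and $q+1$. Then $\chi\le\ell$ at all integers $t\ge0.9q$. Since $m_i=\kappa_il_i^2$ is an integer,
$$\chi(l_i^2)-\ell(l_i^2)\le q^{-2}\dist(l_i^2,\mathbb Z)\le Cq^{-1}\min(q^{-1},1-\kappa_i).$$
From $\sum\kappa_i=d$ and $\sum\kappa_il_i^2=n$ we get
$$\sum_i\kappa_i\ell(l_i^2)=(d-r)\chi(q)+r\chi(q+1)=\log A_{n,d}+1.$$
By Proposition \ref{maximizer}, the bracket in \eqref{final} is therefore at most $Cq^{-1/2}\delta$.

In the last sum of \eqref{final} we may subtract $\min_j1/l_j$ from each $1/l_i$. Use Proposition \ref{maximizer} together with $\mu_i-\kappa_i\le1-\kappa_i$. The last term is then at most
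$$Cq^{-1}\sum_i\kappa_i\min(q^{-1},1-\kappa_i)\quad\text{if }d\ge3,\qquad Cq^{-1/2}\sum_i\kappa_i(1-\kappa_i)\quad\text{if }d=2.$$
This is again at most $Cq^{-1/2}\delta$. So $0\le\log(P/P_{n,d})\le-\delta/2$ if $q_0$ is large enough. Hence $\delta=0$, and Proposition \ref{maximizer} gives $\kappa_i=1$ for all $i$.

Thus the $u_i$ are orthonormal, and $E$ is a block subspace with block sizes $m_i$. If $m_i\ge m_j+2$, moving one coordinate from block $i$ to block $j$ increases both $\sqrt{m_im_j}$ and $\sqrt{m_i}+\sqrt{m_j}$, and hence the perimeter. So $E$ is balanced.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}, and of Theorem \ref{main} for $d\mid n$]
Now let $E$ be arbitrary, and let $t\ge q_0$ be a multiple of $d$. The map $x\mapsto(x,\dots,x)\in\RR^{tn}$ takes $K$ onto a section of $B_\infty^{tn}$ congruent to $\sqrt t\,K$. By the case just proved,
$$t^{(d-1)/2}P(E)\le P_{tn,d}=2d\,(tn/d)^{(d-1)/2}.$$
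If equality holds, the image of $E$ is a block subspace with equal blocks. All copies of a coordinate lie in the same block, so $E$ is of this form too. This covers $n=d$ and $n=2d$ as well, and Theorem \ref{main} is proved.
\end{proof}

\section{A Busemann--Petty problem in higher codimension}

In \cite{KK} the cube is compared with a ball to show that, for $n\ge14$, smaller perimeters of all hyperplane sections do not force a smaller surface area. Theorem \ref{main} extends this comparison to codimensions almost up to $n/2$.

\begin{theorem}
Let $\frac12<\alpha<1$. If $n$ is large enough and $\alpha n\le d<n$, there is a centered Euclidean ball $L\subset\RR^n$ such that
$$\vol_{d-1}(\partial B_\infty^n\cap E)\le\vol_{d-1}(\partial L\cap E)$$
for all $d$-dimensional subspaces $E$, while $\vol_{n-1}(\partial B_\infty^n)>\vol_{n-1}(\partial L)$.
\end{theorem}

\begin{proof}[\bf Proof]
Put $k=n-d$, $\omega_t=\pi^{t/2}/\Gamma(1+\frac t2)$ and $b(t)=\log(2/\omega_t)/(t-1)$. Define the radius $R$ of $L$ by $\log R=b(d)+\frac{k\log2}{2(d-1)}$. The sections of $L$ then have perimeter $2d\,2^{k/2}\ge P_{n,d}$. The second assertion means that $\log R<b(n)$. By Stirling's formula $b'(t)=(1+o(1))/(2t)$, so
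$$b(n)-b(d)=(\tfrac12+o(1))\log(1+k/d).$$
This suffices, since $\log(1+x)/x$ is bounded below by a constant greater than $\log2$ for $0<x\le\frac1\alpha-1<1$.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{ballf}]
Let $p=2/y\ge2$. Write $f(p)=\sqrt{p/2}\,(I_0(p)+I_1(p))$, where $I_0$ and $I_1$ come from $(0,\pi)$ and $(\pi,\infty)$. Then
$$I_0(2)=\tfrac2\pi\mathrm{Si}(2\pi)=0.90282\ldots,\qquad I_1(2)=1-I_0(2)<0.0972.$$

(a) On $(0,\pi)$ put
$$\xi(t)=-\log\frac{\sin t}t=\frac{t^2}6+\frac{t^4}{180}+\frac{t^6}{2835}+\cdots,\qquad X=\xi'=\sum_{j\ge1}a_jt^{2j-1}.$$
All $a_j$ are positive. Since $X=\frac1t-\cot t$, we have
$$X^2=X'+2X/t-1=\sum_{j\ge2}(2j+1)a_jt^{2j-2}.$$
Comparing coefficients gives $X'\ge\frac13+\frac35X^2$, that is, $d(X^2)/d\xi\ge\frac23+\frac65X^2$. So $X^2\ge\frac59(e^{6\xi/5}-1)\ge\frac23\xi e^{3\xi/5}$, and
$$I_0(p)=\frac2\pi\int_0^\infty e^{-p\xi}\frac{d\xi}X\le\frac{\sqrt6}\pi\int_0^\infty e^{-(p+0.3)\xi}\frac{d\xi}{\sqrt\xi}=\sqrt{\frac6{\pi(p+0.3)}}=:U(p).$$
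The difference $V=U-I_0$ is the Laplace transform of a nonnegative function, so it is log-convex. We have $U(2)=0.911248\ldots$, $V(2)>0.0084$, $-U'(2)<0.1981$ and
$$-I_0'(2)\ge\frac2\pi\int_0^\pi\Big(\frac16+\frac{t^2}{180}+\frac{t^4}{2835}\Big)\sin^2t\,dt>0.186.$$
Hence $V'(2)/V(2)\ge-\frac32$, and
\begin{equation}\label{defect}
V(p)\ge V(2)e^{-\frac32(p-2)}\ge V(2)\frac{\pi^{2-p}}{p-1}\qquad(2\le p\le4).
\end{equation}
The last step reads $e^{(3/2-\log\pi)(p-2)}\le p-1$, which by convexity need only be checked at $p=2$ and $p=4$.

(b) On $(\pi,\infty)$ use $|\sin t|^p\le\sin^2t$, substitute $t=\pi(1+s)$, and write $(1+s)^{-p}$ as a Laplace transform. This gives
$$I_1(p)\le\frac{\pi^{-p}}{p-1}\int_0^\infty\frac{4\pi^2}{z^2+4\pi^2}\,\frac{z^{p-2}e^{-z}}{\Gamma(p-1)}\,dz,$$
with equality at $p=2$. The integral decreases in $p$, because the Gamma distributions increase stochastically. So $I_1(p)\le I_1(2)\pi^{2-p}/(p-1)$.

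Now put
$$Q(y)=\sqrt{3/\pi}\,(1+0.15y)^{-1/2},\qquad R(y)=\frac{\sqrt y}{2-y}\,\pi^{2-2/y},$$
and $\beta=I_1(2)-V(2)=1-Q(1)=0.088751\ldots$. With (a) we have shown
\begin{equation}\label{fbounds}
f(2/y)\le\begin{cases}Q(y)+0.0972\,R(y),&0<y\le1,\\Q(y)+\beta R(y),&\frac12\le y\le1,\end{cases}
\end{equation}
where the second line uses \eqref{defect}. The function $R(y)/y^{3.78}$ increases on $(0,1]$. Indeed, $y^2$ times its logarithmic derivative is
$$2\log\pi-3.28y+\frac{y^2}{2-y}\ge2\log\pi-2-0.28y>0.$$

(c) Let $y\le\frac12$. Then $R(y)\le4R(\frac12)y^2\le0.192y^2$ and $Q(y)\ge0.94$. Also $-\log Q(y)\ge0.023+0.072y$, by concavity. So \eqref{fbounds} gives
$$-\log f(2/y)\ge0.023+0.072y-0.02y^2\ge\tfrac15y(1-y)\ge\tfrac15x(1-x).$$
The second inequality holds because $0.023-0.128y+0.18y^2$ has negative discriminant.

(d) Let $y=1-z$ with $0\le z\le\frac12$. In the binomial series of $(1-z)^{3.78}$, the coefficients of order at least $4$ are positive and sum to less than $0.6433$. Hence
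$$R(y)\le(1-z)^{3.78}\le1-3.78z+5.2542z^2-2.795z^3.$$
Further $Q(y)=Q(1)(1-\frac3{23}z)^{-1/2}$, and $(1-t)^{-1/2}\le1+\frac t2+0.4t^2$ for $0\le t\le\frac3{46}$. So \eqref{fbounds} gives
$$-\log f(2/y)\ge1-f(2/y)\ge S(z):=0.276z-0.4726z^2+0.248z^3.$$
We have $S(z)\ge\frac14z(1-\frac54z)$, because $0.026-0.1601z+0.248z^2$ has negative discriminant. The hypothesis gives $1-x\le\frac54z$. If $z\le\frac25$, it follows that $S(z)\ge\frac15x(1-x)$. On $[\frac25,\frac12]$ the function $S$ is concave and at least $\frac1{20}$ at both endpoints, so there $S(z)\ge\frac1{20}\ge\frac15x(1-x)$.
\end{proof}

\end{document}
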